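\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainque}{Main question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lead}{lead}

\title{Local characterizations for approximate decomposability\\ of multiparameter persistence modules}
\author{Claude}
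\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2-parameter persistence module is known to be a direct sum of rectangle modules as soon as its restrictions to squares are. We study what remains of this principle under noise, for finitely presented modules over $\R^d$. If the local condition holds on every cube up to a shift of $\varepsilon$, then the module is a retract of a rectangle-decomposable module up to a shift of $(2d-2)\varepsilon$, and it has a barcode of rectangles that is stable up to $O(\varepsilon)$. For fixed $d$, this gives a polynomial-time algorithm that finds a nearest rectangle-decomposable module to an arbitrary input, up to a factor $12d+1$ in the interleaving distance. The distance itself is $O(r\varepsilon)$, where $r$ is the maximal pointwise dimension. We prove that the dependence on $r$ cannot be removed: over every field, there are 2-parameter modules that satisfy the local condition up to an arbitrarily small shift and lie at distance at least $1$ from every interval-decomposable module.
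\end{abstract}

\section{Introduction}

Pointwise finite-dimensional (pfd) persistence modules over $\R^d$ decompose into indecomposables~\cite{BC}, but for $d\geq2$ these are too complicated to serve as descriptors in topological data analysis (TDA). Botnan, Lebovici and Oudot~\cite{BLO1,BLO2} proposed to recognize the modules that do have a barcode by local tests. They proved that a pfd module over $\R^2$ is a direct sum of rectangle modules if and only if its restrictions to squares are. This amounts to two identities between kernels and images, called \emph{weak exactness}.

A module obtained from data is only known up to a small error in the interleaving distance, and exact decomposability does not survive such errors. Indeed, every finitely presented multiparameter module is arbitrarily close to an indecomposable one~\cite{BS}. The most that a perturbed module can be expected to satisfy is the local condition up to a small shift. One would like to know whether this is enough to produce a barcode, and whether it forces the module to be close to a rectangle-decomposable one.

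We answer both questions, in any number of parameters. The first answer is positive, with constants that depend only on $d$ (Theorems~\ref{thm:frame} and~\ref{thm:barcode}). As a consequence, the barcode of a rectangle-decomposable module can be recovered in polynomial time from any perturbation of it, with an error proportional to the perturbation. The second answer is positive for modules of bounded pointwise dimension (Theorem~\ref{thm:upper}) and negative in general, already in the plane (Theorem~\ref{thm:negative}). What the local test measures, up to a constant, is how close a module comes to being rectangle-decomposable \emph{after adding rectangle summands}. These summands cannot always be cancelled.

Precise statements and a discussion of earlier work follow.

\section{Main question and results}

\subsection{Preliminaries}

Fix a field $\kk$ and an integer $d\geq2$. A \emph{module} $M$ over a poset is a functor to $\kk$-vector spaces, with spaces $M_x$ and internal morphisms $\rho_x^y$. It is \emph{interval-decomposable} if it is a direct sum of indicator modules $\kk_J$ of convex connected subsets $J$. In a product of chains, a \emph{rectangle} is a product of nonempty intervals, and \emph{rectangle-decomposable} has the corresponding meaning.

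A \emph{grid} is a product $G=G_1\times\dots\times G_d$ of nonempty finite subsets of $\R$, and a \emph{cube} is a grid with all $|G_i|=2$. Modules over grids are assumed pfd. Such a module $N$ \emph{extends} to $\R^d$ by $x\mapsto N_{\lfloor x\rfloor}$, where $\lfloor x\rfloor$ is the largest point of $G$ below $x$; the value is $0$ if there is no such point. Extension is exact and fully faithful. The modules obtained in this way are the \emph{finitely presented} ones, and the grid may always be enlarged. They form an abelian category with the Krull--Schmidt property. \textbf{Modules over $\R^d$ are finitely presented unless stated otherwise.} We put $r(M)=\max_x\dim M_x$.

For $\varepsilon\in\R$, write $x+\varepsilon=x+(\varepsilon,\dots,\varepsilon)$ and $M(\varepsilon)_x=M_{x+\varepsilon}$. A morphism $M\to N$ \emph{of degree $\varepsilon$} is a morphism $M\to N(\varepsilon)$. Degrees add under composition. For $\varepsilon\geq0$, the internal morphisms form the \emph{shift} $\sigma^\varepsilon\colon M\to M(\varepsilon)$, which commutes with all morphisms. An \emph{$\varepsilon$-interleaving} is a pair $\varphi\colon M\to N$, $\psi\colon N\to M$ of degree $\varepsilon$ with both composites equal to $\sigma^{2\varepsilon}$. The infimum of such $\varepsilon$ is $d_I(M,N)$. We set
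\[
\dist(M)=\inf\{d_I(M,N)\mid N\text{ rectangle-decomposable}\}.
\]

Finitely presented rectangle modules have supports $R=[a,b)=\prod_i[a_i,b_i)$ with $a_i\in\R$ and $a_i<b_i\leq\infty$. We call $c(R)=(a,b)$ the \emph{corner vector} of $R$. A \emph{barcode} is a finite multiset $\B$ of such rectangles, and $\kk_\B=\bigoplus_{R\in\B}\kk_R$. A \emph{$\lambda$-matching} of barcodes is a partial bijection in which matched corner vectors differ by at most $\lambda$ in every coordinate (with $\infty-\infty=0$), and every unmatched rectangle has a side of length at most $2\lambda$. The infimum of such $\lambda$ is the \emph{bottleneck distance} $d_B$. It satisfies the triangle inequality, and $d_I(\kk_\B,\kk_{\B'})\leq d_B(\B,\B')$.

\subsection{Local conditions up to a shift}

\begin{defi}\label{def:defect}
A module $M$ over $\R^d$ is \emph{$\varepsilon$-locally rectangle-decomposable} if, for every cube $Q$, the morphism $\sigma^\varepsilon\colon M|_Q\to M(\varepsilon)|_Q$ factors through a rectangle-decomposable module over $Q$. The infimum $\df(M)\in[0,\infty]$ of such $\varepsilon$ is the \emph{local defect} of $M$.
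\end{defi}

For $\varepsilon=0$, the condition says that each $M|_Q$ is rectangle-decomposable. In the plane it is weak exactness up to a shift.

\begin{lem}
A module $M$ over $\R^2$ is $\varepsilon$-locally rectangle-decomposable if and only if, for every square with minimum $s$, maximum $t$ and other vertices $u,v$,
\begin{align*}
\sigma^\varepsilon(\Ima\rho_u^t\cap\Ima\rho_v^t)&\subseteq\Ima\rho_{s+\varepsilon}^{t+\varepsilon},\\
\sigma^\varepsilon(\Ker\rho_s^t)&\subseteq\Ker\rho_{s+\varepsilon}^{u+\varepsilon}+\Ker\rho_{s+\varepsilon}^{v+\varepsilon}.
\end{align*}
\end{lem}
\begin{proof}
The indecomposables over the square are the rectangle modules and the hooks $H^+=\kk_{\{u,v,t\}}$ and $H^-=\kk_{\{s,u,v\}}$; see~\cite{BLO2}. Each hook has endomorphism ring $\kk$, and every morphism between different hooks factors through $\kk_{\{u\}}\oplus\kk_{\{v\}}$. The additive functor $(\Ima\rho_u^t\cap\Ima\rho_v^t)/\Ima\rho_s^t$ takes the value $\kk$ on $H^+$ and vanishes on the other indecomposables. The functor $\Ker\rho_s^t/(\Ker\rho_s^u+\Ker\rho_s^v)$ does the same for $H^-$. So a morphism factors through a rectangle-decomposable module exactly when both functors send it to zero.
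\end{proof}

The global counterpart of Definition~\ref{def:defect} is an approximate retraction.

\begin{defi}
A \emph{$\delta$-frame} of $M$ is a triple $(W,p,s)$, where $W$ is rectangle-decomposable, $p\colon W\to M$ has degree $0$, $s\colon M\to W$ has degree $\delta$, and $ps=\sigma^\delta$.
\end{defi}

\begin{rk}\label{rk:easy}
A module has a $\delta$-frame exactly when its shift $\sigma^\delta$ factors through a rectangle-decomposable module, and then its defect is at most $\delta$. If $M\oplus M'$ is $\eta$-interleaved with a rectangle-decomposable module for some $M'$, then $M$ has a $2\eta$-frame. In particular $\df(M)\leq2\dist(M)$.
\end{rk}

\begin{mainque}
Does a module with small local defect have a stable barcode of rectangles? Is it close to a rectangle-decomposable module?
\end{mainque}

\subsection{State of the art}

\paragraph{Exact local characterizations.}
Block-decomposability is detected on squares~\cite{CO,BC}, and on cubes for any number of parameters~\cite{LLO}. Rectangle-decomposability is detected on squares, over finite 2-dimensional grids~\cite{BLO1} and for pfd modules over products of two chains under a countability assumption~\cite{BLO2}. The last two papers also show that interval-decomposability cannot be tested on grids of bounded size. All these results require the local condition to hold exactly.

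\paragraph{Stability and approximation.}
Bjerkevik~\cite{Bj1} proved that $d_B\leq(2d-1)d_I$ when \emph{both} modules are rectangle-decomposable. For general modules, his pruning construction~\cite{Bj2} gives approximate decompositions with a loss of $2r(M)$. Signed barcodes are defined for all modules, and those coming from suitable resolutions are stable for a signed dissimilarity that violates the triangle inequality~\cite{OS,BOOS}. The minimal signed decomposition of the rank invariant by rectangles is not stable in that sense~\cite{BOOS}. Dey and Xin~\cite{DX} approximate 2-parameter modules by rectangle-decomposable ones, for interval-decomposable inputs and optimally for the bottleneck distance. Computing the interleaving distance is NP-hard~\cite{BBK}.

\subsection{Our results}

Our first theorem passes from local factorizations to a global one.

\begin{thm}\label{thm:frame}
Let $M$ be $\varepsilon$-locally rectangle-decomposable. Then $M$ has a $(2d-2)\varepsilon$-frame. Moreover, there are rectangle-decomposable modules $P,P'$ such that $M\oplus P$ and $P'$ are $(4d-4)\varepsilon$-interleaved.
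\end{thm}

By Remark~\ref{rk:easy}, either conclusion in turn bounds the defect, so both are characterizations up to constants. For $\varepsilon=0$ and $d=2$ one recovers the theorem of~\cite{BLO1}. Next, a frame yields an unsigned barcode.

\begin{thm}\label{thm:barcode}
One can assign a barcode $\B(M)$ to every module $M$ of finite defect in such a way that:
\begin{enumerate}
\item[(i)] if $M$ is rectangle-decomposable, then $M\simeq\kk_{\B(M)}$;
\item[(ii)] $d_B(\B(M),\B(N))\leq4d\,d_I(M,N)+16d^2\max(\df(M),\df(N))$;
\item[(iii)] if $N$ is rectangle-decomposable, then $d_B(\B(M),\B(N))\leq12d\,d_I(M,N)$.
\end{enumerate}
For fixed $d$, given a finite presentation of $M$, one can decide whether $\df(M)<\infty$ and compute $\B(M)$ with polynomially many operations in $\kk$ and additions, subtractions and comparisons in $\R$.
\end{thm}

The construction involves choices, and the bounds hold whichever choices are made. Part~(iii) and the triangle inequality give the following.

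\begin{cor}
For fixed $d$, there is a polynomial-time algorithm that, given any $M$, either certifies that $\dist(M)=\infty$ or returns a rectangle-decomposable module $N$ with $d_I(M,N)\leq(12d+1)\dist(M)$.
\end{cor}

For an application in TDA, suppose that the sublevel-set homology of a filtration $f\colon K\to\R^d$ of a finite complex is rectangle-decomposable, and that we observe a filtration $f'$ with $\|f-f'\|_\infty\leq\eta$. The two homology modules are $\eta$-interleaved. By~(iii), the barcode of $f$ can be computed from $f'$ with error at most $12d\eta$, without knowing $\eta$.

We turn to the second half of the main question.

\begin{thm}\label{thm:upper}
Every module $M$ satisfies
\[
\tfrac12\df(M)\leq\dist(M)\leq6(d-1)\,(r(M)+1)\,\df(M).
\]
\end{thm}

All the constants in Theorems~\ref{thm:frame} and~\ref{thm:barcode} are independent of $r(M)$. Our last result shows that no such bound is possible here, even if arbitrary intervals are allowed.

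\begin{thm}\label{thm:negative}
For every field $\kk$ and every integer $C\geq2$, there is a $3$-locally rectangle-decomposable module $M$ over $\R^2$, with $\log r(M)=O(C^2\log C)$, that is not $C$-interleaved with any interval-decomposable module, finitely presented or not.
\end{thm}

Rescaling gives modules of defect at most $3/C$ at distance at least $1$ from all interval-decomposable modules. The theorem extends to every $d\geq2$ (Remark~\ref{rk:higher}). Thus the largest ratio $\dist(M)/\df(M)$ among modules with $r(M)\leq r$ is at most linear in $r$, and at least of order $\sqrt{\log r/\log\log r}$. We do not determine its exact growth.

By Theorem~\ref{thm:frame}, each module in Theorem~\ref{thm:negative} is a direct summand of a module $M\oplus P$ with $\dist(M\oplus P)\leq12$. So closeness to the rectangle-decomposable modules does not pass to direct summands, with any constant.

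\subsection{Paper outline}

Sections~\ref{sec:frames}, \ref{sec:barcode} and~\ref{sec:upper} prove Theorems~\ref{thm:frame}, \ref{thm:barcode} and~\ref{thm:upper}, respectively. Section~\ref{sec:negative} proves Theorem~\ref{thm:negative} and can be read independently of them.

\subsection{Comparison to earlier methods}

The proofs in~\cite{BLO1,BLO2} rest on exact identities between ranks or subspaces, which are lost under a shift. In Section~\ref{sec:frames} we use relative homological algebra instead, as developed for persistence in~\cite{BBH,BOOS}; the number $2d-2$ appears for hook resolutions in~\cite{BOOS}. The key point is that relative extension groups with values in a rectangle module can be computed on one cube. We combine this with an argument of the type of Kelly's ghost lemma~\cite{Ke}, and with a splitting similar to the persistent Schanuel lemma of~\cite{OS}.

Section~\ref{sec:barcode} takes from~\cite{Bj1} the idea of ordering rectangles by the sum of their corner coordinates and applying Hall's theorem. The new step is to select a barcode among the summands of a frame, by the pivots of an approximately idempotent matrix. Section~\ref{sec:upper} adapts Bjerkevik's pruning~\cite{Bj2} to retracts.

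The counterexample of Section~\ref{sec:negative} borrows two ideas from mathematical physics. Its periodic sequence of transpositions is modelled on the four-step protocol of Rudner, Lindner, Berg and Levin~\cite{RLBL}, and its obstruction is in the spirit of Kitaev's flow of a banded matrix~\cite[App.~C]{Ki}.

\section{From local factorizations to frames}\label{sec:frames}

Put $m=2d-2$. A morphism of modules over a grid $G$ is \emph{locally factorable} if its restriction to every subgrid with at most two points on each axis factors through a rectangle-decomposable module. The core of this section is the following statement.

\begin{prop}\label{prop:ghost}
Over a grid, every composite of $m$ locally factorable morphisms factors through a rectangle-decomposable module.
\end{prop}

\subsection{Rectangle resolutions}

Every rectangle of $G$ has the form $[a,b)$ with $a_i\in G_i$ and $b_i\in G_i\cup\{\infty\}$. Write $a[i\leftarrow y]$ for $a$ with its $i$-th coordinate replaced by $y$. Over $G$ as well as over $\R^d$, evaluation at $a$ gives
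\begin{equation}\label{eq:hom}
\Hom(\kk_{[a,b)},N)=\bigcap_{i\,:\,b_i<\infty}\Ker\rho_a^{a[i\leftarrow b_i]}\subseteq N_a.
\end{equation}
Call a complex \emph{rectangle-exact} if it becomes exact under $\Hom(\kk_R,-)$ for every rectangle $R$. Taking all $b_i=\infty$ shows that such a complex is exact. By~\eqref{eq:hom}, rectangle-exactness is preserved by restriction to a subgrid. It is also preserved by extension to $\R^d$, since on extended modules the functor~\eqref{eq:hom} either vanishes or agrees with the functor attached to a rectangle of $G$.

\begin{lem}\label{lem:resolution}
Every module $N$ over $G$ has a rectangle-exact resolution
$0\to W_m\to\dots\to W_0\to N\to0$
by rectangle-decomposable modules.
\end{lem}
\begin{proof}
Let $T$ be the direct sum of all rectangle modules over $G$, and let $\Gamma=\End(T)$. Then $\Gamma=\Gamma_1\otimes\dots\otimes\Gamma_d$, where $\Gamma_i$ is the endomorphism algebra of the sum of all interval modules over the chain $G_i$. These are all the indecomposables over $G_i$, so $\Gamma_i$ is an Auslander algebra and has global dimension at most $2$~\cite[Sec.~VI.5]{ARS}. Its simple modules are one-dimensional. Hence the simple $\Gamma$-modules are tensor products of simple modules, and tensoring their resolutions shows that $\Gamma$ has global dimension at most $2d$.

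Injective modules over $G$ are rectangle-decomposable. An injective copresentation of $N$ therefore exhibits $\Hom(T,N)$ as the kernel of a map between projective $\Gamma$-modules. It follows that $\Hom(T,N)$ has a finite projective resolution of length at most $2d-2$. By Yoneda's lemma, this is the image under $\Hom(T,-)$ of a complex as in the statement.
\end{proof}

Set $E_G^j(N,N')=H^j\Hom(W_\bullet,N')=\Ext^j_\Gamma(\Hom(T,N),\Hom(T,N'))$. This is a bifunctor with $E^0_G=\Hom$. It vanishes for $j\geq1$ when $N$ is rectangle-decomposable. A rectangle-exact short sequence in the second variable gives a long exact sequence.

\begin{lem}\label{lem:local}
A locally factorable morphism induces zero on $E_G^j(-,W)$, for every $j\geq1$ and every rectangle-decomposable $W$.
\end{lem}
\begin{proof}
We may assume that $W=\kk_R$. Let $a$ and $t$ be the minimum and the maximum of $R$. Let $s_i$ be the predecessor of $a_i$ in $G_i$, when it exists, and put $Q=\prod_i\{s_i,t_i\}$, omitting the $s_i$ that do not exist. For every module $N$, both $\Hom(N,\kk_R)$ and $\Hom(N|_Q,\kk_R|_Q)$ identify with the dual of
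\[
N_t\Big/\sum_i\Ima\rho_{t[i\leftarrow s_i]}^t,
\]
so restriction is an isomorphism between them. Resolutions as in Lemma~\ref{lem:resolution}, and chain maps between them, restrict to $Q$. Hence $E^j_G(N,\kk_R)\simeq E^j_Q(N|_Q,\kk_R|_Q)$, naturally in $N$. Over $Q$ the given morphism factors through a module on which $E^j_Q(-,\kk_R|_Q)$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ghost}]
Let $f$ be the composite and $N$ its target. Break a resolution of $N$ into rectangle-exact sequences
\begin{equation}\label{eq:syzygy}
0\to Z_{j+1}\to W_j\to Z_j\to0,\qquad Z_0=N,\quad Z_{m+1}=0.
\end{equation}
We claim that, for $1\leq j\leq m+1$, every composite of $m+1-j$ locally factorable morphisms induces zero on $E_G^j(-,Z_j)$. This is trivial for $j=m+1$. For smaller $j$, use the exact sequence
\[
E_G^j(-,W_j)\to E_G^j(-,Z_j)\xrightarrow{\ \partial\ }E_G^{j+1}(-,Z_{j+1}).
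\]
By descending induction, after $m-j$ pullbacks a class in the middle term is killed by $\partial$, so it comes from the left term. One more pullback kills it, by Lemma~\ref{lem:local}.

For $j=1$ we get $\partial(f)=f^*\partial(\mathrm{id}_N)=0$ in $E_G^1(-,Z_1)$. Thus $f$ lifts to $W_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frame}}

Choose a grid $G$ from which $M,M(\varepsilon),\dots,M(m\varepsilon)$ are all extended. The shifts $M(j\varepsilon)\to M((j+1)\varepsilon)$ are locally factorable over $G$, because each subgrid to be tested is a face of a cube of $\R^d$. Apply Proposition~\ref{prop:ghost} and extend the factorization to $\R^d$. This gives a $\delta$-frame with $\delta=m\varepsilon$.

For the second statement, take the sequences~\eqref{eq:syzygy} for $M|_G$ and extend them to $\R^d$. Write one of them as $0\to Z_{j+1}\xrightarrow{\iota}W_j\xrightarrow{p}Z_j\to0$, and suppose that $Z_j$ has a $\delta$-frame. By rectangle-exactness, there is $s\colon Z_j\to W_j$ of degree $\delta$ with $ps=\sigma^\delta$. Then $\sigma^\delta-sp=\iota q$ for some $q\colon W_j\to Z_{j+1}$ of degree $\delta$, and we have $q\iota=\sigma^\delta$ and $qs=0$. Hence $Z_{j+1}$ has a $\delta$-frame, and the maps $(s,\sigma^\delta\iota)$ and $(\sigma^\delta p,q)$ form a $\delta$-interleaving between $Z_j\oplus Z_{j+1}$ and $W_j$.

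By induction this holds for every $j$. With $P=\bigoplus_{j\text{ odd}}W_j$ and $P'=\bigoplus_{j\text{ even}}W_j$, both $M\oplus P$ and $P'$ are $\delta$-interleaved with $\bigoplus_jZ_j$. So they are $2\delta$-interleaved with each other.\qed

\section{The barcode of a frame}\label{sec:barcode}

\subsection{Matrices and pivots}

Let $W=\bigoplus_{i\in I}\kk_{R_i}$ and $W'=\bigoplus_{j\in I'}\kk_{R_j}$, and write $c_i=c(R_i)$. A scalar matrix $F\in\kk^{I'\times I}$ \emph{represents} a morphism $f\colon W\to W'$ of degree $\eta$ if:
\begin{itemize}
\item $F_{ji}\neq0$ implies $c_j\leq c_i+\eta$ coordinatewise;
\item each $f_x$ is the submatrix of $F$ with columns $\{i\mid x\in R_i\}$ and rows $\{j\mid x+\eta\in R_j\}$.
\end{itemize}
Every morphism has a representing matrix, since a nonzero morphism $\kk_R\to\kk_{R'}$ is a single scalar on $R\cap R'$ and requires $c(R')\leq c(R)$. The identity matrix represents every shift. Products represent composites: if $G$ represents a morphism of degree $\eta'$ and $G_{lj}F_{ji}\neq0$, then $x\in R_i$ and $x+\eta+\eta'\in R_l$ imply $x+\eta\in R_j$.

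Let $\alpha_i$ be the sum of the $2d$ coordinates of $c_i$, with $\infty$ replaced by a large real number $\Omega$. For $\Omega$ large enough, the comparisons between the $\alpha_i$ do not depend on $\Omega$. Order $I$ totally so that $i\mapsto\alpha_i$ is nondecreasing.

\begin{defi}
Let $(W,p,s)$ be a $\delta$-frame, and let $E$ represent $e=sp$. Let $E^{(i)}$ be the submatrix with rows $\geq i$ and columns $\leq i$. Define
\begin{align*}
S&=\{i\mid\text{row $i$ of $E^{(i)}$ is not in the span of its other rows}\},\\
T&=\{i\mid\text{column $i$ of $E^{(i)}$ is not in the span of its other columns}\}.
\end{align*}
The \emph{row barcode} and the \emph{column barcode} of the frame are $\B_S=\{R_i\}_{i\in S}$ and $\B_T=\{R_i\}_{i\in T}$.
\end{defi}

Write $\max w$ and $\min w$ for the largest and the smallest index in the support of a nonzero vector $w$. For a column vector $w$ and a row vector $y$, the definition gives:
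\begin{enumerate}
\item[(a)] If $\max w=i\in T$, then $(Ew)_l\neq0$ for some $l\geq i$.
\item[(b)] If $\max w=i$ and $(Ew)_l=w_l$ for all $l\geq i$, then $i\in S$.
\item[(a$'$)] If $\min y=i\in S$, then $(yE)_l\neq0$ for some $l\leq i$.
\item[(b$'$)] If $\min y=i$ and $(yE)_l=y_l$ for all $l\leq i$, then $i\in T$.
\end{enumerate}

\begin{prop}\label{prop:matching}
Let $M$ and $M'$ be $\eta$-interleaved. The column barcode of any $\delta$-frame of $M$ and the row barcode of any $\delta$-frame of $M'$ admit a $4d(\delta+\eta)$-matching.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:matching}}

We use primes for the data of the second frame. Put $n=2d$ and $\Delta=\delta+\eta$. Call a rectangle, or its index, \emph{thick} if all its sides are longer than $3n\Delta$.

We take $\Omega$ to exceed all finite corner coordinates by more than $3n\Delta$, and we compute with $\Omega$ in place of $\infty$. This preserves the inequalities satisfied by representing matrices. It changes neither thickness nor the property that two corner vectors are within $2n\Delta$ of each other.

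Two matrices that represent the same morphism need not be equal. The next lemma gives the entries on which we can rely.

\begin{lem}\label{lem:agree}
Let $F$ and $\tilde F$ represent the same morphism, of degree at most $2\Delta$. If $\alpha_j\geq\alpha_i-n\Delta$ and one of $i,j$ is thick, then $F_{ji}=\tilde F_{ji}$.
\end{lem}
\begin{proof}
After composing with a shift, the degree is $2\Delta$. Suppose that one of the two entries is nonzero. The coordinates of $c_j-c_i$ are then at most $2\Delta$ and have sum at least $-n\Delta$, so each is at least $-(3n-2)\Delta$. Write $R_i=[a,b)$ and $R_j=[a',b')$. We have $a'\leq a+2\Delta$. In every coordinate, $b'\geq b-(3n-2)\Delta>a+2\Delta$ if $i$ is thick, and $b'>a'+3n\Delta\geq a+2\Delta$ if $j$ is thick. So $a+2\Delta\in R_j$, and both entries can be read from the morphism at the point $a$.
\end{proof}

Let $(\varphi,\psi)$ be the interleaving. The morphisms $f=s'\varphi p$ and $g=s\psi p'$ have degree $\Delta$, and
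\[
gf=\sigma^{\delta+2\eta}e,\qquad fg=\sigma^{\delta+2\eta}e',\qquad e'f=\sigma^\delta f=fe.
\]
Let $F$ and $G$ represent $f$ and $g$. Lemma~\ref{lem:agree} applies to the pairs $(GF,E)$, $(FG,E')$, $(E'F,F)$ and $(FE,F)$.

Say that $i\in I$ and $j\in I'$ are \emph{adjacent} if $F_{ji}\neq0$ and $\alpha_j\geq\alpha_i-n\Delta$. In that case all coordinates of $c_j-c_i$ lie between $-(2n-1)\Delta$ and $\Delta$. We check Hall's condition in both directions.

\paragraph{From $T$ to $S'$.}
Let $U\subseteq T$ consist of thick indices. Let $w\neq0$ be a column vector supported in $U$, and let $i=\max w$. By Lemma~\ref{lem:agree}, $(GFw)_l=(Ew)_l$ for all $l\geq i$. By~(a), this is nonzero for some $l\geq i$. Hence $v=Fw$ is nonzero, and $j=\max v$ satisfies
\[
\alpha_j\geq\alpha_l-n\Delta\geq\alpha_i-n\Delta.
\]
Since $v_j\neq0$, the index $j$ is adjacent to an index in the support of $w$. Lemma~\ref{lem:agree} also gives $(E'v)_l=v_l$ for all $l\geq j$, so $j\in S'$ by~(b).

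Thus $F$ is injective on $\kk^U$. The nonzero vectors of its image have $|U|$ distinct largest indices, by echelon form. All of these are elements of $S'$ adjacent to $U$.

\paragraph{From $S'$ to $T$.}
Let $U\subseteq S'$ consist of thick indices. Let $y\neq0$ be a row vector supported in $U$, and let $j=\min y$. By Lemma~\ref{lem:agree} and~(a$'$), $(yFG)_l=(yE')_l\neq0$ for some $l\leq j$. Hence $z=yF$ is nonzero, and $i=\min z$ satisfies $\alpha_i\leq\alpha_j+n\Delta$. So $i$ is adjacent to an index in the support of $y$. Lemma~\ref{lem:agree} gives $(zE)_l=z_l$ for all $l\leq i$, so $i\in T$ by~(b$'$). As before, at least $|U|$ elements of $T$ are adjacent to $U$.

\medskip
By Hall's theorem, the adjacency graph between $T$ and $S'$ has a matching that covers the thick indices of $T$, and another that covers the thick indices of $S'$. By the Mendelsohn--Dulmage theorem~\cite{MD}, a single matching covers both sets. It is a $2n\Delta$-matching between $\B_T$ and $\B_{S'}$.\qed

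\subsection{Proof of Theorem~\ref{thm:barcode}}

Let $G$ be the grid spanned by the degrees of the generators and relations in a presentation of $M$. Consider the evaluation morphism
\[
p\colon W=\bigoplus_R\kk_R\otimes\Hom(\kk_R,M)\longrightarrow M,
\]
where $R$ runs over the rectangles of $G$, extended to $\R^d$. By~\eqref{eq:hom} and the discussion after it, every morphism from a rectangle module to $M$ lifts along $p$. So $M$ has a $\delta$-frame if and only if $ps=\sigma^\delta$ has a solution $s$.

This equation is a linear system whose unknowns are the images of the generators of $M$. For fixed $d$ it has polynomial size. It depends on $\delta$ only through the points $\lfloor x+\delta\rfloor$ with $x\in G$. Hence, if it is solvable for some $\delta\geq0$, there is a least such value $\delta(M)$, and this value is a difference of two coordinates of $G$. We find it by trying all these differences. By Theorem~\ref{thm:frame} and Remark~\ref{rk:easy}, it exists exactly when $\df(M)<\infty$, and
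\begin{equation}\label{eq:delta}
\delta(M)\leq(2d-2)\df(M),\qquad\delta(M)\leq2\dist(M).
\end{equation}
Define $\B(M)$ as the row barcode of the resulting $\delta(M)$-frame. It is computed by rank computations, which proves the algorithmic claim.

Composing $s$ with a shift turns a $\delta$-frame into a $\delta'$-frame for any $\delta'\geq\delta$, with the same matrix $E$. If $N=\kk_\B$, then $(N,\mathrm{id},\sigma^\delta)$ is a $\delta$-frame for which $E$ can be taken to be the identity, and its column barcode is $\B$. Proposition~\ref{prop:matching} and~\eqref{eq:delta} give
\[
d_B(\B,\B(M))\leq4d\,(\delta(M)+d_I(M,N))\leq12d\,d_I(M,N).
\]
Taking $M=N$ proves~(i), and then~(iii) follows.

For~(ii), let $\delta=\max(\delta(M),\delta(N))$, and let $\B_T$ be the column barcode of the frame of $M$. Proposition~\ref{prop:matching} gives $d_B(\B_T,\B(M))\leq4d\delta$ and $d_B(\B_T,\B(N))\leq4d(\delta+d_I(M,N))$. Add these inequalities and use~\eqref{eq:delta}.\qed

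\section{From frames to interleavings}\label{sec:upper}

Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:frame}, Remark~\ref{rk:easy} and the next proposition.

\begin{prop}
If $M$ has a $\delta$-frame, then $\dist(M)\leq3(r(M)+1)\delta$.
\end{prop}
\begin{proof}
Put $r=r(M)$, $\lambda=(r+1)\delta$ and $\sigma=\sigma^\delta$. We use the following observation twice:
\begin{quote}
$(*)$ If $L\subseteq I\subseteq N$ are submodules such that $I$ contains the image of $N(-\lambda)\to N$ and $\sigma^\lambda L=0$, then the shifts induce a $\lambda$-interleaving between $N$ and $I/L$.
\end{quote}
Let $(W,p,s)$ be the frame, let $\pi_i$ be the projections of $W$ onto its rectangle summands $W_i$, and put $t_i=p\pi_is\colon M\to M(\delta)$.

\paragraph{Making the retraction exact.}
Define submodules of $M$ by
\[
I^0=M,\qquad I^{j+1}=\bigcap_it_i^{-1}(\sigma I^j).
\]
This sequence decreases. Since $I^{j+1}_x$ is determined by $I^j_x$, it is constant from $j=r$ on. By induction, $I^j$ contains the image of $\sigma^{j\delta}$, because $t_i$ commutes with shifts. Put $I=I^r$, so that $t_iI\subseteq\sigma I$.

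Next define submodules of $\sigma I$ by
\[
K^0=0,\qquad K^{j+1}=\sum_it_i(I\cap\sigma^{-1}K^j).
\]
This sequence increases, is constant from $j=r$ on for the same reason, and satisfies $\sigma^{j\delta}K^j=0$ by induction. Put $K=K^r$ and $L=I\cap\sigma^{-1}K$. Then $t_iL\subseteq K$ and $\sigma^\lambda L=0$. By~$(*)$, $I/L$ is $\lambda$-interleaved with $M$.

Inside $W_i(\delta)$, consider $I_i=W_i(\delta)\cap p^{-1}(\sigma I)$ and its submodule $L_i=\pi_isL$. The inclusions $t_iI\subseteq\sigma I$ and $t_iL\subseteq K$ show that $s$ and $p$ induce morphisms
\[
I/L\longrightarrow\bigoplus_iI_i/L_i\longrightarrow\sigma I/K.
\]
Their composite is induced by $\sigma$, and is an isomorphism by the definition of $L$. So $I/L$ is a direct summand of $\bigoplus_iI_i/L_i$.

\paragraph{The summands are nearly rectangles.}
Write $W_i(\delta)=\kk_R$. The submodules $L_i\subseteq I_i\subseteq\kk_R$ satisfy the hypotheses of~$(*)$. Hence $I_i/L_i$ is $\lambda$-interleaved with $\kk_R$, and it coincides with $\kk_R$ on the set $R^\circ=\{x\mid x-\lambda,\,x+\lambda\in R\}$.

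The indecomposable summands of $I_i/L_i$ have disjoint supports. A summand whose support misses $R^\circ$ is killed by $\sigma^{2\lambda}$, so it is $\lambda$-interleaved with zero. If $R^\circ$ is nonempty, it is a rectangle and lies in the support of a single summand. That summand is then $\lambda$-interleaved with $I_i/L_i$, hence $2\lambda$-interleaved with $\kk_R$.

By the Krull--Schmidt property, $I/L$ is a finite direct sum of modules of these two kinds. So it is $2\lambda$-interleaved with a rectangle-decomposable module, and $\dist(M)\leq3\lambda$.
\end{proof}

\section{Negative result}\label{sec:negative}

A basis of a vector space is \emph{adapted} to a subspace if a subset of it spans that subspace, and to a filtration if it is adapted to each term. We construct a vector space with four filtrations $X,Y,A,B$. One term of $X$ and one term of $Y$ can always be made compatible with $A$ and $B$, by moving $A$ and $B$ slightly. To achieve this for all terms of $X$ and $Y$ at once, one has to move them by more than $C$.

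\subsection{Four filtrations}

Put $K=200C^2$ and $\ell=K^3$. Let $e_1,\dots,e_K$ be the standard basis of $\Z^K$. Define $\nu_1,\dots,\nu_K\in\Z^2$, with period four, by
\[
\nu_1=(0,0),\quad\nu_2=(-1,0),\quad\nu_3=(-1,-1),\quad\nu_4=(0,-1).
\]

We build a finite bipartite graph. Each vertex is a \emph{source} or a \emph{sink}, and has an \emph{index} $p\in\Z^K$ and a \emph{position} $z=(z_1,z_2)\in\Z^2$. An edge of \emph{colour} $k\in\{1,\dots,K\}$ always joins
\[
\text{a source with data }(p,z)\quad\text{to a sink with data }(p+e_k,\,z+\nu_k).
\]
Start with one source and one sink for each integer point $(p,z)\in[1,\ell]^K\times[-C-1,C+1]^2$. These are the \emph{core} vertices. Include all edges of the above form between them. Whenever a core vertex still lacks an edge of colour $k$, create a new vertex with the required data, called a \emph{stub}, and join the two. Thus a core vertex has exactly one edge of each colour, and a stub has exactly one edge. Different stubs may have the same data.

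Along a path with consecutive colours $k,k+1,\dots$, sources and sinks alternate. The positions therefore follow one of the two periodic walks
\begin{equation}\label{eq:triangles}
\begin{aligned}
&z,\ z,\ z+(1,0),\ z+(0,-1),\ z,\ \dots\\
&z,\ z,\ z+(-1,0),\ z+(0,1),\ z,\ \dots
\end{aligned}
\end{equation}
which start with colour $1$ at a source and at a sink, respectively. In particular, any two positions on such a path differ by at most $1$ in each coordinate.

Put two total orders on the vertices. For $<_X$, compare indices at the \emph{last} coordinate where they differ. For $<_Y$, compare them at the \emph{first} such coordinate. Break ties arbitrarily.

Let $V$ be the vector space with the vertices as basis, and let $n=\dim V$. Define $\xi\colon V\to V$ by sending each source to the sum of its neighbours and each sink to zero. Then $g=1+\xi$ has inverse $1-\xi$. For $0\leq i,j\leq n$ and $s\in\R$, set
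\begin{align*}
X_i&=\langle\text{the first $i$ vertices for }{<_X}\rangle,&A_s&=\langle v\mid z_1(v)\leq s\rangle,\\
Y^0_j&=\langle\text{the first $j$ vertices for }{<_Y}\rangle,&B_s&=\langle v\mid z_2(v)\leq s\rangle,
\end{align*}
and $Y_j=gY^0_j$. Since $\nu_k\leq0$, the map $g$ preserves every $A_s$ and $B_s$. So the vertices form a basis adapted to $X,A,B$, and their images under $g$ form a basis adapted to $Y,A,B$.

The next two propositions are proved in Sections~\ref{sec:split} and~\ref{sec:nosplit}.

\begin{prop}\label{prop:split}
For all $i,j$, there are increasing filtrations $\tilde A,\tilde B$ with $A_s\subseteq\tilde A_s\subseteq A_{s+3}$ and $B_s\subseteq\tilde B_s\subseteq B_{s+3}$ for all $s$, and a basis of $V$ adapted to $X_i$, $Y_j$, $\tilde A$ and $\tilde B$.
\end{prop}

\begin{prop}\label{prop:nosplit}
Let $A',B'$ be subspaces with $A_{-C}\subseteq A'\subseteq A_C$ and $B_{-C}\subseteq B'\subseteq B_C$. No basis of $V$ is adapted to $A'$, $B'$ and both flags $X$ and $Y$.
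\end{prop}

\subsection{Proof of Theorem~\ref{thm:negative}}

Extend the flags by $0$ in negative indices and by $V$ in indices above $n$. With $\Lambda=10C$, put
\[
X(x)=X_{n+1+\lfloor x/\Lambda\rfloor},\quad Y(x)=Y_{\lfloor x/\Lambda\rfloor},\quad A(y)=A_{y+2\Lambda},\quad B(y)=B_{y-2\Lambda},
\]
where $\lfloor\cdot\rfloor$ is now the integer part. Define
\begin{equation}\label{eq:module}
M_{(x,y)}=\Ima\Big(X(x)\cap A(y)\longrightarrow V\big/\big(Y(x)+B(y)\big)\Big),
\end{equation}
with internal morphisms induced by the identity of $V$. The module $M$ is finitely presented, and it is constant equal to $V$ on $[-\Lambda,\Lambda)^2$. We have $r(M)=n\leq2(K+1)(2C+3)^2\ell^K$, so $\log r(M)=O(C^2\log C)$.

\paragraph{The local condition.}
Let $Q=\{x<x'\}\times\{y<y'\}$. If one basis is adapted to all the subspaces that occur in~\eqref{eq:module} over $Q$, then the resulting module over $Q$ is rectangle-decomposable. Indeed, a basis vector $v$ contributes the product of the intervals defined by $v\in X(\cdot)\setminus Y(\cdot)$ and $v\in A(\cdot)\setminus B(\cdot)$.

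If $x'<0$, then $Y(x)=Y(x')=0$. If $x\geq0$, then $X(x)=X(x')=V$. In both cases $M|_Q$ is itself rectangle-decomposable. In the remaining case $X(x')=V$ and $Y(x)=0$, so at most one nontrivial term of each flag occurs. Replace $A,B$ in~\eqref{eq:module} by the filtrations of Proposition~\ref{prop:split}. This gives a rectangle-decomposable module over $Q$ through which $M|_Q\to M(3)|_Q$ factors.

\paragraph{The distance to interval-decomposable modules.}
Suppose that $\varphi\colon M\to N$ and $\psi\colon N\to M$ form a $C$-interleaving, where $N$ is a direct sum of interval modules. Let $s=(-2C,-2C)$ and $t=(2C,2C)$. Since $M$ is constant on $[-3C,3C]^2$, the internal morphism $\rho_s^t$ of $N$ factors as
\[
N_s\xrightarrow{\ \psi_s\ }V\xrightarrow{\ \varphi_{t-C}\ }N_t,
\]
with the first map surjective and the second injective. So the intervals of $N$ that contain both $s$ and $t$ determine a basis of $V$. This basis is adapted to $\psi_s(\Ima\rho_u^s)$ for all $u\leq s$, and to $\varphi_{t-C}^{-1}(\Ker\rho_t^u)$ for all $u\geq t$.

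The interleaving places these subspaces between the corresponding images or kernels of $M$ at $u-C$ and $u+C$. For $u=(x,-2C)$ and $u=(-2C,y)$, the bounds are $X(x\pm C)$ and $A(y\pm C)$. For $u=(x,2C)$ and $u=(2C,y)$, they are $Y(x\pm C)$ and $B(y\pm C)$. Taking $x\in(\Z+\frac12)\Lambda$ shows that the basis is adapted to both flags. Taking $y=-2\Lambda$ and $y=2\Lambda$ gives adapted subspaces $A'$ and $B'$ as in Proposition~\ref{prop:nosplit}. This is a contradiction.\qed

\begin{rk}\label{rk:higher}
For $d>2$, take the external tensor product of $M$ with $\kk_{[0,\infty)^{d-2}}$. It is $3$-locally rectangle-decomposable, as one sees by tensoring the factorizations. For large $h$, its pullback along $(x,y)\mapsto(x,y,y+h,\dots,y+h)$ is $M$. This pullback preserves $C$-interleavings and interval-decomposability, so Theorem~\ref{thm:negative} holds over $\R^d$ too.
\end{rk}

\subsection{Proof of Proposition~\ref{prop:split}}\label{sec:split}

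Call a vertex \emph{low} if it lies in both $X_i$ and $Y^0_j$, and \emph{high} if it lies in neither. A high vertex exceeds a low one in both orders. Let $\Gamma_0$ be the spanning subgraph formed by the edges from low sources to high sinks.

Partition the edges to write $\xi=\xi_1+\xi_0+\xi_2$. Here $\xi_0$ comes from $\Gamma_0$, $\xi_1$ comes from the edges that do not lead from inside $X_i$ to outside $X_i$, and $\xi_2$ comes from the rest. Then $\xi_1$ preserves $X_i$ and $\xi_2$ preserves $Y^0_j$. All products of two of these maps vanish, so
\begin{equation}\label{eq:reduce}
X_i=(1+\xi_1)X_i,\qquad Y_j=(1+\xi_1)(1+\xi_0)Y^0_j.
\end{equation}
Call a vertex \emph{anchored} if, in $\Gamma_0$, it has a neighbour of degree one.

\begin{lem}\label{lem:caterpillar}
In $\Gamma_0$, the colours of two edges at an unanchored vertex are consecutive. Moreover, $\Gamma_0$ contains no path of three edges with colours $k,k',k$.
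\end{lem}
\begin{proof}
Suppose that a source of index $p$ has edges in $\Gamma_0$ of colours $k^-$ and $k^+$, with $k^-<k<k^+$. It is a core vertex, so it has a neighbour $u$ of index $p+e_k$. Since $p+e_k>_Xp+e_{k^-}$ and $p+e_k>_Yp+e_{k^+}$, the sink $u$ is high, and its edge of colour $k$ is in $\Gamma_0$. Any other neighbour of $u$ has index $p+e_k-e_{k'}$ with $k'\neq k$. This exceeds $p+e_{k^-}$ for $<_X$ if $k'<k$, and it exceeds $p+e_{k^+}$ for $<_Y$ if $k'>k$. So that neighbour is not low. Thus $u$ has degree one in $\Gamma_0$, and the source is anchored. For a sink, reverse all signs and both orders.

A path with colours $k,k',k$ would join a low source of some index $p$ to a high sink of index $p+2e_k-e_{k'}$. But this index is smaller than $p$ for $<_X$ if $k'>k$, and for $<_Y$ if $k'<k$.
\end{proof}

We now clear the edges at anchored vertices by a change of basis $h$.

For each anchored source $q$, choose a neighbour $u_q$ of degree one in $\Gamma_0$, and put $h(u_q)=\xi_0q$. Let $h$ fix the other sinks. Let $\Gamma_1$ be obtained from $\Gamma_0$ by deleting, at each anchored source $q$, all edges except the one to $u_q$.

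For each anchored sink $u$, choose a neighbour $q_u$ of degree one in $\Gamma_0$. The edge between them survives in $\Gamma_1$. For a source $q$, put $h(q)=q-\sum_uq_u$, where $u$ runs over the anchored sinks adjacent to $q$ in $\Gamma_1$ with $q_u\neq q$. Let $\Gamma'$ be obtained from $\Gamma_1$ by deleting, at each anchored sink $u$, all edges except the one to $q_u$. Write $\xi'$ for the linear map of $\Gamma'$.

The sinks added to $u_q$ are fixed by $h$, and so are the sources $q_u$. Hence $(h-1)^2=0$. By construction, $h^{-1}\xi_0$ is the linear map of $\Gamma_1$, and $h^{-1}\xi_0h=\xi'$. The map $h$ only modifies low vertices by low vertices and high vertices by high vertices, so it preserves $X_i$ and $Y^0_j$. With $\theta=(1+\xi_1)h$, equation~\eqref{eq:reduce} becomes
\[
X_i=\theta X_i,\qquad Y_j=\theta(1+\xi')Y^0_j.
\]
Furthermore, $h-1$ sends a vertex to a combination of vertices that share a neighbour with it. Their positions differ by vectors $\nu_k-\nu_{k'}\in[-1,1]^2$. It follows that $\theta^{\pm1}A_s\subseteq A_{s+1}$ and $\theta^{\pm1}B_s\subseteq B_{s+1}$.

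Anchored vertices have degree at most one in $\Gamma'$. By Lemma~\ref{lem:caterpillar}, every component of $\Gamma'$ is therefore a single vertex or a path with consecutive colours $k,k+1,\dots$. By~\eqref{eq:triangles}, positions within a component differ by at most $1$ in each coordinate. Let $A''_s$ be the span of the components that contain a vertex with $z_1\leq s$, and define $B''_s$ likewise. Then $A_s\subseteq A''_s\subseteq A_{s+1}$ and $B_s\subseteq B''_s\subseteq B_{s+1}$.

Both $X_i$ and $(1+\xi')Y^0_j$ are the direct sums of their intersections with the spans of the components. Two subspaces always admit a common adapted basis, so we may choose one in the span of each component. The union of these bases is adapted to $X_i$, $(1+\xi')Y^0_j$, $A''$ and $B''$. Its image under $\theta$ proves the proposition, with $\tilde A_s=\theta A''_{s+1}$ and $\tilde B_s=\theta B''_{s+1}$.\qed

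\subsection{Proof of Proposition~\ref{prop:nosplit}}\label{sec:nosplit}

The relative position of the flags $X$ and $Y$ is a permutation $\pi$ of the vertices. We first identify $\pi$. We then show that its net flux across a half-line is large, and that a basis as in the proposition would force this flux to be small.

Let $\tau_k$ be the involution that exchanges the ends of every edge of colour $k$ and fixes the other vertices. The \emph{trajectory} of a vertex $v$ is the sequence $v_0=v$, $v_k=\tau_k(v_{k-1})$. Put $\pi(v)=v_K$. A trajectory can rest at a stub at its beginning and at its end. In between it follows a path with consecutive colours and at least one edge.

For $w\neq0$ in $V$, let $\lead_X(w)$ be the $<_X$-largest vertex occurring in $w$. Let $\lead_Y(w)$ be the $<_Y$-largest vertex occurring in $g^{-1}w$.

\begin{lem}\label{lem:bruhat}
Every element $w$ of a basis adapted to both $X$ and $Y$ satisfies $\lead_Y(w)=\pi(\lead_X(w))$.
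\end{lem}
\begin{proof}
The set of pairs $(\lead_X(w),\lead_Y(w))$ in such a basis is determined by the numbers $\dim(X_i\cap Y_j)$. It therefore suffices to find, for each vertex $v$, a vector $w$ with $\lead_X(w)=v$ and $\lead_Y(w)=\pi(v)$. These vectors have distinct leading vertices for both flags, so they form an adapted basis.

Let $v_k$ be a source on the path of $v$. If it is not the first vertex of the path, its index differs from that of $v$ by $-e_k$ plus a combination of $e_1,\dots,e_{k-1}$. So $v_k$ and its neighbours along colours $<k$ are all $<_Xv$. If it is not the last vertex, its index differs from that of $\pi(v)$ by $-e_{k+1}$ plus a combination of $e_{k+2},\dots,e_K$. So $v_k$ and its neighbours along colours $>k+1$ are all $<_Y\pi(v)$. Every edge at $v_k$ that is off the path falls under one of these two cases. Indeed, a stub has no such edge, and a core vertex is the first or last vertex only for $k=0$ or $k=K$, respectively.

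Let $w_0$ be the alternating sum of the sources on the path. In $\xi w_0$, the contributions of the two path edges at each interior sink cancel. Hence $\xi w_0=w_-+w_+$, where:
\begin{itemize}
\item $w_-$ collects the off-path edges of the first kind, together with $\pm v$ if $v$ is a sink;
\item $w_+$ collects the off-path edges of the second kind, together with $\pm\pi(v)$ if $\pi(v)$ is a sink.
\end{itemize}
Then $w=w_0+w_-$ has $\lead_X(w)=v$. Since $g^{-1}w=w-\xi w_0=w_0-w_+$, it has $\lead_Y(w)=\pi(v)$.
\end{proof}

Let $\mu$ be the number of vertices with position in $(-C,C]^2$. Let $\beta(v)$ be $1$ if $z_2(v)\leq0$, and $0$ otherwise. The \emph{flux} of a set $U$ of vertices is
\[
\Phi(U)=\sum_{v\in U}\big(\beta(\pi(v))-\beta(v)\big).
\]

\begin{lem}\label{lem:flux}
If $U$ contains all vertices with $z_1\leq-C$ and none with $z_1>C$, then $\Phi(U)>4\mu$.
\end{lem}
\begin{proof}
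Let $\gamma(v)$ be $1$ if $z_1(v)\leq0$, and $0$ otherwise. Put
\begin{align*}
\omega(v,v')&=\tfrac12\big(\gamma(v)+\gamma(v')\big)\big(\beta(v)-\beta(v')\big),\\
\kappa(v)&=\sum_{k=1}^K\omega(v_{k-1},v_k)+\mathbf 1_U(v)\big(\beta(\pi(v))-\beta(v)\big).
\end{align*}
The function $\omega$ is antisymmetric, $\tau_k$ is an involution, and $v\mapsto v_{k-1}$ is a bijection. So $\sum_v\omega(v_{k-1},v_k)=0$ for each $k$, and $\Phi(U)=\sum_v\kappa(v)$.

Positions on a trajectory stay within $1$ of the initial position in each coordinate. If $z_2(v)\notin\{0,1\}$, then $\beta$ is constant on the trajectory and $\kappa(v)=0$. If $z_1(v)\notin(-C,C]$, then $\gamma$ is constant on the trajectory and equal to $\mathbf 1_U(v)$, so again $\kappa(v)=0$. Only the $4C$ positions in $(-C,C]\times\{0,1\}$ can contribute.

Call a vertex at one of these positions \emph{regular} if it is a core vertex with index in $[2,\ell-1]^K$. Each coordinate of the index changes only once along a trajectory, so the trajectory of a regular vertex stays in the core. It runs $K/4$ times around one of the triangles~\eqref{eq:triangles} and returns to its initial position. The sum of $\omega$ around the triangle vanishes if $\beta$ or $\gamma$ is constant on it. The two remaining cases are:
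\begin{center}
\begin{tabular}{lll}
initial vertex&successive values of $(\gamma,\beta)$&sum of $\omega$\\\hline
source at $(0,1)$&$(1,0),\ (0,0),\ (1,1),\ (1,0)$&$0-\frac12+1=\frac12$\\[2pt]
sink at $(1,0)$&$(0,1),\ (1,1),\ (0,0),\ (0,1)$&$0+\frac12+0=\frac12$
\end{tabular}
\end{center}
So the regular vertices contribute
\[
\tfrac K4(\ell-2)^K\geq50C^2(1-2K^{-2})\,\ell^K\geq45C^2\ell^K.
\]

Fix a type (source or sink) and a position in $(-C,C]^2$. A stub with this type and position can only arise from an index leaving $[1,\ell]^K$, so there are at most $K\ell^{K-1}$ of them. There are at most $2K\ell^{K-1}$ core vertices with this type and position whose index is outside $[2,\ell-1]^K$. As $|\kappa|\leq2K$, the vertices that are not regular contribute at most $8C\cdot3K\ell^{K-1}\cdot2K\leq\ell^K$ in absolute value. Hence $\Phi(U)\geq44C^2\ell^K$. The same count gives $\mu\leq8C^2(\ell^K+K\ell^{K-1})\leq9C^2\ell^K$.
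\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nosplit}]
For $Z\in\{X,Y\}$ and a subspace $E\subseteq V$, let $E^Z=\{\lead_Z(w)\mid 0\neq w\in E\}$. This set has $\dim E$ elements. Define
\[
D_Z(E,F)=|E^Z\cap F^Z|-\dim(E\cap F).
\]
We have $D_Z(E,F)\geq0$, since $(E\cap F)^Z\subseteq E^Z\cap F^Z$. Equality holds if some basis is adapted to $E$, $F$ and the flag $Z$. For both choices of $Z$ we have $A_s^Z=\{v\mid z_1(v)\leq s\}$ and $B_s^Z=\{v\mid z_2(v)\leq s\}$, and $D_Z(A_0,B_0)=0$.

Let $A_{-C}\subseteq E\subseteq A_C$ and $B_{-C}\subseteq F\subseteq B_C$. The natural map
\[
\frac{E\cap F}{A_{-C}\cap F+E\cap B_{-C}}\longrightarrow\frac{A_C\cap B_C}{A_{-C}\cap B_C+A_C\cap B_{-C}}
\]
is injective: if $a+b\in E\cap F$ with $a\in A_{-C}$ and $b\in B_{-C}$, then $a\in F$ and $b\in E$. Its target has dimension $\mu$. Therefore
\[
0\leq\dim(E\cap F)-\dim(A_{-C}\cap F)-\dim(E\cap B_{-C})+\dim(A_{-C}\cap B_{-C})\leq\mu.
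\]
By inclusion--exclusion, the same bounds hold with every $\dim(\cdot\cap\cdot)$ replaced by $|(\cdot)^Z\cap(\cdot)^Z|$. So $D_Z(E,F)$ is the sum of a function of $E$, a function of $F$, and a term of absolute value at most $\mu$. It follows that
\[
D_Z(A',B_0)+D_Z(A_0,B')\leq D_Z(A_0,B_0)+D_Z(A',B')+4\mu.
\]

Suppose now that a basis is adapted to $A'$, $B'$, $X$ and $Y$. Then $D_Z(A',B')=0$, so $0\leq D_Z(A',B_0)\leq4\mu$ for both choices of $Z$. Put $U=(A')^X$. By Lemma~\ref{lem:bruhat}, $(A')^Y=\pi(U)$. Hence
\[
\Phi(U)=|(A')^Y\cap B_0^Y|-|(A')^X\cap B_0^X|=D_Y(A',B_0)-D_X(A',B_0)\leq4\mu.
\]
Since $A_{-C}^X\subseteq U\subseteq A_C^X$, this contradicts Lemma~\ref{lem:flux}.
\end{proof}

\section{Conclusion}

Under noise, the test on cubes characterizes the approximate retracts of rectangle-decomposable modules, and these have stable and computable barcodes. It characterizes closeness to a rectangle-decomposable module only with a constant that grows with the pointwise dimension. We end with three questions.
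\begin{enumerate}
\item What is the growth of the optimal constant in Theorem~\ref{thm:upper}? In particular, is it polylogarithmic in $r(M)$ when $d=2$?
\item The counterexample uses all four sides of the rectangles. Does the block decomposition theorem of~\cite{CO} have an approximate version in the interleaving distance, with a constant independent of the dimension?
\item Do Theorems~\ref{thm:frame} and~\ref{thm:barcode}(i)--(iii) extend to all pfd modules over $\R^d$?
\end{enumerate}

\end{document}
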